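\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,bm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Cu}{\mathcal{Q}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\At}{\mathcal{W}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\xx}{\bm{x}}
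\newcommand{\ee}{\bm{e}}
\newcommand{\Ind}{\mathbbm{1}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Elton's theorem fails without local convexity]{Elton's theorem fails without local convexity: a space with no nearly unconditional basic sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Rosenthal and Elton, every infinite-dimensional real Banach space contains a nearly unconditional basic sequence. We construct a quasi-Banach space with a Schauder basis that contains none. In particular, it contains no quasi-greedy basic sequence. The space is locally $p$-convex for every $p<1$, and the constant in its triangle inequality for $n$ vectors can be made to tend to infinity as slowly as we wish. In the opposite direction, we prove that every quasi-Banach space with a Schauder basis has an unconditional spreading model, and that it contains a superdemocratic basic sequence if it has no $c_0$ spreading model.
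\end{abstract}
\maketitle

\section{Introduction}\noindent
A recurring theme of Banach space theory is to decide how much unconditionality can be found inside an arbitrary space. Full unconditionality is out of reach: Maurey and Rosenthal \cite{MR1977} built a normalized weakly null sequence with no unconditional subsequence, and Gowers and Maurey \cite{GM1993} built a space with no unconditional basic sequence at all. Partial forms of it, however, are always present. Elton \cite{Elton1978} proved that every normalized weakly null sequence in a real Banach space has a subsequence along which one can project onto any set of large coefficients. In view of Rosenthal's $\ell_1$-theorem \cite{Rosenthal1974}, such sequences exist in every infinite-dimensional real Banach space.

Let us fix some terminology. Let $\XX$ be a quasi-Banach space over the real or complex field $\FF$. As in \cite{AAB2023}, by a \emph{basic sequence} we mean a norm-bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ that has a norm-bounded sequence of biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$ on its closed linear span $[\XB]$. This covers all semi-normalized Schauder basic sequences. Let $\EE$ be the set of unimodular scalars and let $\Cu$ be the set of all $f\in[\XB]$ with $\sup_n\abs{\xx_n^*(f)}\le1$. For $A\subset\NN$ finite and $\varepsilon\in\EE^A$ put
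\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad \Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n .
\]
Each of the following properties asks for a constant $C$ such that $\norm{S_A(f)}\le C\norm{f}$ for certain pairs $(f,A)$. The sequence $\XB$ is
\begin{itemize}[leftmargin=*]
\item \emph{nearly unconditional} if, for each $a\in(0,1]$, this holds with $C=C(a)$ when $f\in\Cu$ and $\abs{\xx_n^*(f)}\ge a$ for all $n\in A$;
\item \emph{Schreier-unconditional} if it holds when $\abs{A}\le\min A$;
\item \emph{quasi-greedy} \cite{KoTe1999} if it holds when $\abs{\xx_n^*(f)}\ge\abs{\xx_k^*(f)}$ for all $n\in A$ and $k\notin A$;
\item \emph{quasi-greedy for largest coefficients} (QGLC for short) if it holds when $f\in\Cu$ and $\abs{\xx_n^*(f)}=1$ for all $n\in A$.
\end{itemize}

Elton's theorem provides nearly unconditional subsequences, and its companion provides Schreier-unconditional ones (see \cite{MR1977,Odell1993}). Dilworth, Kalton and Kutzarova \cite[Theorem 5.4]{DKK2003} extracted a quasi-greedy subsequence whenever the spreading model is not $c_0$. The work in \cite{DOSZ2009,AAB2024} yields, with no such restriction, subsequences that are truncation quasi-greedy, a property that lies between quasi-greediness and QGLC. The question whether every Banach space contains a quasi-greedy basic sequence was posed in \cite[Problem 5]{DOSZ2009} and restated in \cite[Problem 9]{AAT2025}.

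Greedy-like bases are nowadays studied in quasi-Banach spaces, and most of their theory survives there \cite{AABW2021}, although there are exceptions \cite{AABB2025}. In particular, Albiac, Ansorena and Berasategui \cite[Theorem 2.6]{AAB2023} proved that a basis of any quasi-Banach space is nearly unconditional if and only if it is QGLC. The extraction theorems that motivate these notions, on the other hand, were proved with the help of the Hahn--Banach theorem. It is natural to ask whether nearly unconditional sequences are still ubiquitous in the wider setting. Some hypothesis is in order, since Kalton \cite{Kalton1995} constructed a quasi-Banach space none of whose infinite-dimensional subspaces has a separating dual. That space has no Schauder basic sequence, and no quasi-greedy one either (see \cite[Corollary 4.5]{AABW2021}). So we ask the question for spaces with a Schauder basis. Our main result is that the answer is negative, however close to locally convex the space may be.

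\begin{theorem}\label{thm:main}
Let $(\omega_n)_{n=2}^\infty$ be a sequence in $(1,\infty)$ that tends to infinity. There is a quasi-Banach space $\XX$ over $\FF$, with a bimonotone and boundedly complete Schauder basis, that has the following properties.
\begin{enumerate}[label=(\roman*), leftmargin=*,widest=iii]
\item\label{it:convex} $\XX$ is locally $p$-convex for every $0<p<1$, and
\begin{equation}\label{eq:omega}
\norm{\sum_{k=1}^n f_k}\le\omega_n\sum_{k=1}^n\norm{f_k},\qquad n\ge2,\ f_1,\dots,f_n\in\XX .
\end{equation}
\item\label{it:noqglc} For every basic sequence $(\xx_n)_{n=1}^\infty$ in $\XX$ and every $\delta>0$ there are a nonempty set $A\subset\NN$ with $\abs{A}\le\min A$, signs $\varepsilon\in\{-1,1\}^A$, and a finite sum $f=\sum_{n\notin A}a_n\,\xx_n$ with $\abs{a_n}\le\delta$, such that
\[
\norm{\Ind_{\varepsilon,A}+f}\le\delta\norm{\Ind_{\varepsilon,A}}.
\]
Hence no basic sequence in $\XX$ is nearly unconditional, QGLC, quasi-greedy or Schreier-unconditional.
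\item\label{it:hi} $\XX$ is hereditarily indecomposable.
\end{enumerate}
\end{theorem}

The space contains semi-normalized weakly null sequences (Remark~\ref{rem:wn}) and no block sequence in it has a $c_0$ spreading model. So each of the extraction theorems quoted above fails in it. Theorem~\ref{thm:main} says nothing new about Banach spaces, but it shows that local convexity is exactly what those theorems need. Indeed, if \eqref{eq:omega} holds with a bounded sequence then the space is locally convex, and we obtain the following.

\begin{corollary}
Let $(\omega_n)_{n=2}^\infty$ be a non-decreasing sequence in $(1,\infty)$. Every real quasi-Banach space with a Schauder basis that satisfies \eqref{eq:omega} contains a nearly unconditional basic sequence if and only if $\sup_n\omega_n<\infty$.
\end{corollary}

Some unconditionality does survive. Recall that $\XB$ is \emph{superdemocratic} if $\norm{\Ind_{\varepsilon,A}}\le C\norm{\Ind_{\varepsilon',B}}$ whenever $\abs{A}\le\abs{B}$, $\varepsilon\in\EE^A$ and $\varepsilon'\in\EE^B$. Such sequences are unconditional for constant coefficients, that is, they satisfy the QGLC inequality for vectors of the form $f=\Ind_{\varepsilon,B}$.

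\begin{theorem}\label{thm:positive}
Every quasi-Banach space with a Schauder basis has a normalized block basic sequence that generates an unconditional spreading model. If this model is not equivalent to the unit vector basis of $c_0$, then the sequence has a superdemocratic subsequence.
\end{theorem}

Thus, in the space of Theorem~\ref{thm:main}, the line between what can and what cannot be extracted runs between unconditionality for constant coefficients and QGLC.

The idea behind Theorem~\ref{thm:main} is to declare that certain sums $\sum_i(x_i+Ry_i)$ are small. Here the $x_i$ are essentially arbitrary, $R$ is large, and the shape of $y_i$ is dictated by the preceding terms. In a Banach space one could average over many choices of the $y_i$ and conclude that $\sum_i x_i$ is small too. In our space long averages are expensive, while in short ones the $y_i$ cannot cancel out. The coding of the past is due to Maurey and Rosenthal \cite{MR1977}. Rapidly increasing sequences, and the way they yield vectors of a prescribed weight, come from Schlumprecht \cite{Schl1991} and Gowers and Maurey \cite{GM1993}. We replace their implicit equation with an infinite chain of equivalent quasi-norms, each of which is defined in terms of the later, more convex, ones.

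The chain is built in Section~\ref{sect:chain}, and its key property is proved in Section~\ref{sect:compare}. Sections~\ref{sect:main} and \ref{sect:positive} contain the proofs of Theorems~\ref{thm:main} and \ref{thm:positive}, respectively, and Section~\ref{sect:questions} collects two questions.

\section{A chain of equivalent quasi-norms}\label{sect:chain}\noindent
We work in $c_{00}$, with unit vectors $(\ee_n)_{n=1}^\infty$, and we write $\VV_a$ for the span of $\ee_1,\dots,\ee_a$. If $I\subset\NN$ is an interval, $If$ is the restriction of $f$ to $I$. A map $N\colon c_{00}\to[0,\infty]$ is \emph{bimonotone} if $N(If)\le N(f)$ for all $I$ and $f$. We write $f<g$ if $\supp(f)$ lies to the left of $\supp(g)$, and we then call the vectors \emph{successive}. A \emph{block subspace} is the linear span of an infinite sequence of successive nonzero vectors. A vector is \emph{rational} if the real and imaginary parts of its coordinates are rational.

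Fix $(\omega_n)_{n=2}^\infty$ as in Theorem~\ref{thm:main}. The locally finite sum
\[
h(t)=t+\sum_{n=2}^\infty\frac{2\log n}{\log\omega_n}\max\Big\{t-\frac{\log\omega_n}{2},0\Big\},\quad t\ge0,
\]
is convex and vanishes at $0$, so it is superadditive. Hence $\psi(s)=e^{-h(\log s)}$, $s\ge1$, is a decreasing function with
\[
\psi(1)=1,\qquad\psi(s)\le 1/s,\qquad\psi(st)\le\psi(s)\psi(t),\qquad\psi(\omega_n)\le1/n .
\]
Put $q_0=2$, $d_0=1$ and $\theta_1=1/100$. Given $q_{j-1}$, $d_{j-1}$ and $\theta_j$, choose an integer $d_j\ge2d_{j-1}$ with $(1+\theta_j)^{d_j}\ge1/\theta_j$, and set
\[
\eta_j=\frac{\theta_j}{80j},\qquad B_j=\frac1{\psi\big((8/\eta_j)^{2d_j}\big)},\qquad R_j=\frac{4B_j}{\eta_j^3},\qquad T_j=\frac{300R_j}{\eta_j}.
\]
Then choose an integer $L_j$, a number $q_j\in(1,q_{j-1})$ and $\theta_{j+1}$ so that
\begin{equation}\label{eq:param}
L_j^{1-1/q_{j-1}}\ge6jT_j,\qquad L_j^{1-1/q_j}\le2,\qquad\theta_{j+1}=L_j^{-3}.
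\end{equation}
Note that $L_j\ge T_j=1200B_j\eta_j^{-4}$, that $\theta_{j+1}\le\theta_j/2$, and that $q_j\to1$.

We measure convexity by means of weighted triangle inequalities, in the spirit of Turpin's generalized convexity \cite{Turpin1976}. A finite family $(\mu_k)$ in $[1,\infty)$ is \emph{$j$-admissible} if $\sum_k\psi(\mu_k^{d_j})\le1$. An absolutely homogeneous map $N\colon c_{00}\to[0,\infty]$ is \emph{of class $j$} if
\[
N\Big(\sum_kf_k\Big)\le\sum_k\mu_kN(f_k)
\]
for every $j$-admissible family $(\mu_k)$ and all vectors $f_k$. The properties of $\psi$ give the following facts.
\begin{enumerate}[label=(C.\arabic*), leftmargin=*]
\item\label{C:prod} Subfamilies of $j$-admissible families are $j$-admissible. If $(\mu_k)_k$ and all the families $(\mu_{k,l})_l$ are $j$-admissible, so is $(\mu_k\mu_{k,l})_{k,l}$.
\item\label{C:root} If $(\mu_k)$ is $j$-admissible, then both $(\mu_k)$ and $(\sqrt{\mu_k})$ are $(j+1)$-admissible. In particular, maps of class $j+1$ are of class $j$.
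\item\label{C:pnorm} A quasi-norm $N$ of class $j$ satisfies \eqref{eq:omega}. It is also a $p_j$-norm, where $p_j=d_j/(1+d_j)$. To see the latter, use the weights $\mu_k=N(f_k)^{-p_j/d_j}(\sum_lN(f_l)^{p_j})^{1/d_j}$.
\end{enumerate}
Taking $\mu_k=1+\theta_j$ we see that a quasi-norm $N$ of class $j$ also satisfies
\begin{equation}\label{eq:tri}
N\Big(\sum_{k=1}^nf_k\Big)\le(1+\theta_j)\sum_{k=1}^nN(f_k),\qquad n\le1/\theta_j,
\end{equation}
and therefore
\begin{equation}\label{eq:pert}
\abs{N(f+g)-N(f)}\le\theta_jN(f)+2N(g).
\end{equation}
We will often use \eqref{eq:tri}, with the constant $2$, without mention. For quasi-norms of class $j+1$ it covers sums of up to $L_j^3$ terms.

Given a bimonotone quasi-norm $N$ and $q\ge1$, its \emph{$q$-variation} is
\[
V_qN(f)=\sup\Big(\sum_lN(I_lf)^q\Big)^{1/q},
\]
where the supremum runs over all finite families of pairwise disjoint intervals. This is a bimonotone quasi-norm that dominates $N$. By Minkowski's inequality, it is of class $j$ if $N$ is. Moreover, $V_q(V_rN)\le V_rN$ if $r\le q$.

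\begin{lemma}\label{lem:var}
Let $N$ be a bimonotone quasi-norm of class $1$, and let $q\ge1$ and $\kappa,\beta\ge0$. Suppose that $f_1<\dots<f_L$ satisfy $V_qN(f_i)\le\beta$ for all $i$, and
\[
N\Big(\sum_{i\in D}f_i\Big)\le\kappa\abs{D}^{1/q}+\beta
\]
for every interval $D\subset\{1,\dots,L\}$. Then $V_qN(\sum_{i=1}^Lf_i)\le(2\kappa+6\beta)L^{1/q}$.
\end{lemma}

\begin{proof}
Let $(I_l)$ be pairwise disjoint intervals and put $f=\sum_if_i$. We can write $I_lf=g_l+g_l'+g_l''$, where $g_l=\sum_{i\in D_l}f_i$ for pairwise disjoint intervals $D_l$, and each of $g_l'$, $g_l''$ is zero or of the form $I_lf_i$. At most $L$ of the sets $D_l$ are nonempty, so the $\ell_q$-norm of $(N(g_l))_l$ is at most $(\kappa+\beta)L^{1/q}$. The $\ell_q$-norms of $(N(g_l'))_l$ and $(N(g_l''))_l$ are at most $(\sum_iV_qN(f_i)^q)^{1/q}\le\beta L^{1/q}$. Now apply \eqref{eq:tri}.
\end{proof}

We next describe the recursion that quasi-norms $\norm{\cdot}_j$, $j\in\NN$, are to satisfy. Throughout, a numerical subscript on a quasi-norm refers to this chain, and $\norm{\cdot}_\infty$ is the supremum norm. Put
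\[
[f]_j=V_{q_j}(\norm{\cdot}_{j+1})(f),\qquad j\ge0.
\]
For $n$ even, put
\[
\langle f\rangle_n=\max\Big\{[f]_{n-1},\frac{\norm{f}_{n+1}}{\theta_n}\Big\},\qquad
\Ex_n=\{y\in c_{00}\colon\langle y\rangle_n<32,\ \norm{y}_n>1\}.
\]
We call the members of $\Ex_n$ \emph{exact vectors of weight $n$}.

Fix a one-to-one map $\sigma$ that assigns to each tuple $(j,f_1,\dots,f_l)$, where $j\in\NN$ and the $f_i$ are rational vectors, an even integer greater than $j$. Let $j$ be odd. A \emph{node of level $j$} is a sequence $\nu=(x_1,y_1,\dots,x_l,y_l)$ of successive nonzero rational vectors, of length $1\le l\le L_j$, such that
\[
[x_i]_j\le1\quad\text{and}\quad y_i\in\Ex_{\sigma(j,x_1,y_1,\dots,y_{i-1},x_i)},\qquad i=1,\dots,l.
\]
We write $x_\nu=x_l$, $y_\nu=y_l$ and $n(\nu)=\sigma(j,x_1,y_1,\dots,y_{l-1},x_l)$. A \emph{segment} is a possibly empty set formed by the initial parts of some node whose lengths lie in a given interval. The set $\At_j$ of \emph{atoms} consists of all vectors
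\begin{equation}\label{eq:atom}
w=\frac jt\Big(u+\sum_{\nu\in D}(x_\nu+R_jy_\nu)+u'\Big)
\end{equation}
with $\supp(w)\subset(j,\infty)$, where $D$ is a segment of level $j$, $t\ge\max\{\abs{D},T_j\}$, the summands are successive, and the possibly null vectors $u$ and $u'$ satisfy $[u]_j\le66R_j$ and $[u']_j\le66R_j$. For $j$ even we set $\At_j=\{0\}$. In both cases we define
\[
\gamma_j(v)=\inf\Big\{\sum_k\mu_k\abs{\lambda_k}\colon v=\sum_k\lambda_kw_k,\ w_k\in\At_j,\ (\mu_k)\ j\text{-admissible}\Big\},
\]
with $\inf\emptyset=\infty$. By \ref{C:prod}, $\gamma_j$ is of class $j$. The recursion is
\begin{equation}\label{eq:rec}
\norm{f}_j=\inf_{v\in c_{00}}\max\big\{\norm{f-v}_{j+1},\ \theta_j[f-v]_j,\ \gamma_j(v)\big\}.
\end{equation}
For $j$ even it reads $\norm{f}_j=\max\{\norm{f}_{j+1},\theta_j[f]_j\}$.

\begin{proposition}\label{prop:chain}
There are bimonotone quasi-norms $\norm{\cdot}_j$, $j\in\NN$, such that $\norm{\cdot}_j$ is of class $j$, satisfies \eqref{eq:rec}, and agrees with $\norm{\cdot}_\infty$ on $\VV_j$. Each set $\At_j$ is stable under restriction to intervals, and there are constants $C_j$ such that
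\begin{equation}\label{eq:mono}
\norm{f}_j\le[f]_{j-1}\le[f]_j\le C_j\norm{f}_j,\qquad f\in c_{00},\ j\in\NN.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that, for every $i>j$, we are given a bimonotone quasi-norm $\norm{\cdot}_i$ of class $i$ with $\norm{\cdot}_i\le[\,\cdot\,]_i$. Taking $q_{i-1}$-variations gives $[\,\cdot\,]_{i-1}\le[\,\cdot\,]_i$. So every node $\nu$ of level $j$ satisfies $[y_\nu]_j\le32$, whence
\begin{equation}\label{eq:pair}
[x_\nu+R_jy_\nu]_j\le66R_j.
\end{equation}
Therefore the restriction of an atom to an interval is an atom: the two summands that the interval may cut serve as the new $u$ and $u'$. Also, $[w]_j\le264jR_j$ for all $w\in\At_j$, so that $[v]_j\le264jR_j\gamma_j(v)$. It follows that \eqref{eq:rec} defines a bimonotone quasi-norm of class $j$ with
\[
\norm{f}_j\le[f]_j\le2(\theta_j^{-1}+264jR_j)\norm{f}_j .
\]

This step is local in the following sense. If $f\in\VV_a$, then by restricting to $[1,a]$ we may assume in \eqref{eq:rec} that $v$ and the atoms that represent it lie in $\VV_a$. Thus the restriction of $\norm{\cdot}_j$ to $\VV_a$ only depends on the restrictions to $\VV_a$ of $\norm{\cdot}_i$, $i>j$. If moreover $a\le j$ and $\norm{\cdot}_{j+1}=\norm{\cdot}_\infty$ on $\VV_a$, then $\norm{\cdot}_j=\norm{\cdot}_\infty$ on $\VV_a$. Indeed, $\VV_a$ contains no nonzero atom, and $\theta_j[f]_j\le\theta_ja\norm{f}_\infty\le\norm{f}_\infty$.

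For each $a\in\NN$ let $\norm{\cdot}^{(a)}_j=\norm{\cdot}_\infty$ if $j\ge a$, and define $\norm{\cdot}^{(a)}_j$ by \eqref{eq:rec} for $j=a-1,\dots,1$. By the previous paragraph, $\norm{\cdot}^{(b)}_j=\norm{\cdot}^{(a)}_j$ on $\VV_a$ for all $b\ge a$ and all $j$. The quasi-norms $\norm{f}_j=\lim_a\norm{f}_j^{(a)}$ have the required properties.
\end{proof}

By \eqref{eq:mono}, all the quasi-norms $\norm{\cdot}_j$ and $[\,\cdot\,]_j$ are equivalent. Since $q_j\to1$, for every $q>1$ there is $c_q>0$ such that
\begin{equation}\label{eq:lower}
\Big\lVert\sum_{i=1}^nf_i\Big\rVert_1\ge c_q\Big(\sum_{i=1}^n\norm{f_i}_1^q\Big)^{1/q},\qquad f_1<\dots<f_n.
\end{equation}

\section{Comparison of consecutive quasi-norms}\label{sect:compare}\noindent
The atoms make some vectors much smaller at level $j$ than they are at level $j+1$. The aim of this section is to show that this only happens to vectors with a large variation.

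\begin{proposition}\label{prop:flat}
For all $j\in\NN$ and $f\in c_{00}$,
\begin{equation}\label{eq:flat}
\big\lvert\norm{f}_j-\norm{f}_{j+1}\big\rvert\le\theta_j[f]_j.
\end{equation}
\end{proposition}

Let $F(j,a)$ be the statement that \eqref{eq:flat} holds for all $f\in\VV_a$. We will prove it by downward induction on $j$ with the help of two lemmas. The first one says that vectors of different weights add up as in $c_0$, regardless of how their supports overlap.

\begin{lemma}\label{lem:pure}
Let $j\ge2$, and suppose that $F(i,a)$ holds for all $i\ge j$. Let $(z_n)_{n\ge j}$ be an eventually null sequence in $\VV_a$ with $z_n=0$ for $n$ odd. Suppose that $\langle z_n\rangle_n\le M$ for all even $n$, and that $[\sum_{n>i}z_n]_i\le M$ for all $i\ge j$. Then
\[
\Big\lvert\,\Big\lVert\sum_{n\ge j}z_n\Big\rVert_j-\max_{n\ge j}\norm{z_n}_n\Big\rvert\le8\theta_jM.
\]
\end{lemma}

\begin{proof}
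Put $s_i=\sum_{n\ge i}z_n$. Since $\sum_{i\ge j}\theta_i\le2\theta_j$, it suffices to show that
\[
\big\lvert\norm{s_i}_i-\max\{\norm{z_i}_i,\norm{s_{i+1}}_{i+1}\}\big\rvert\le4\theta_iM,\qquad i\ge j.
\]
If $i$ is odd this follows from $F(i,a)$. If $i$ is even, then $\norm{s_i}_i$ is the maximum of $\norm{z_i+s_{i+1}}_{i+1}$ and $\theta_i[z_i+s_{i+1}]_i$. We have
\[
\norm{z_i}_{i+1}\le\theta_iM,\qquad\theta_i[z_i]_i\le\norm{z_i}_i\le M,\qquad\norm{s_{i+1}}_{i+1}\le[s_{i+1}]_i\le M.
\]
So, by \eqref{eq:pert}, those two numbers are within $3\theta_iM$ of $\norm{s_{i+1}}_{i+1}$ and $\theta_i[z_i]_i$, respectively. Finally, $0\le\norm{z_i}_i-\theta_i[z_i]_i\le\norm{z_i}_{i+1}\le\theta_iM$.
\end{proof}

The second lemma is the place where we exploit the lack of convexity.

\begin{lemma}\label{lem:key}
Let $j$ be odd, and suppose that $F(i,a)$ holds for all $i>j$. Then
\[
\norm{v}_{j+1}\le\frac{\theta_j}{20}\big(\gamma_j(v)+\theta_j[v]_j\big),\qquad v\in\VV_a.
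\]
\end{lemma}

\begin{proof}
We drop the index $j$ from $\eta_j$, $B_j$, $R_j$, $T_j$ and $L_j$. By homogeneity we may assume that $v=\sum_k\lambda_kw_k$, where $w_k\in\At_j\cap\VV_a$ and $\sum_k\mu_k\abs{\lambda_k}\le1$ for some $j$-admissible family $(\mu_k)$. We must then prove that
\begin{equation}\label{eq:goal}
\norm{v}_{j+1}\le\frac{\theta_j}{20}\big(1+\theta_j[v]_j\big).
\end{equation}
Let $t_k$, $u_k$, $u_k'$ and $D_k$ be the data of $w_k$ in \eqref{eq:atom}. For each node $\nu$ put
\[
c(\nu)=\sum_{k\colon\nu\in D_k}\frac{\lambda_k}{t_k}.
\]
Then $v=j(u+x+Ry)$, where
\[
u=\sum_k\frac{\lambda_k}{t_k}(u_k+u_k'),\qquad x=\sum_\nu c(\nu)x_\nu,\qquad y=\sum_\nu c(\nu)y_\nu .
\]
The weights $n(\nu)$, $\nu\in D_k$, are pairwise different. So Lemma~\ref{lem:pure}, with $M=64L$, gives $\lVert\sum_{\nu\in D_k}y_\nu\rVert_{j+1}\le32+512L\theta_{j+1}\le33$. Since $t_k\ge\max\{\abs{D_k},T\}$, and the quasi-norms involved are of class $j$,
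\[
[u]_j\le\frac{264R}T\le\eta,\qquad[x]_j\le2,\qquad\norm{y}_{j+1}\le\frac{33}T.
\]
Therefore
\[
\norm{v}_{j+1}\le2j\big(\norm{x}_{j+1}+\eta\big)\le5j.
\]
If $\norm{x}_{j+1}\le\eta$, then $\norm{v}_{j+1}\le4j\eta=\theta_j/20$ and we are done. Otherwise we rely on the following.

\begin{claim}
If $\norm{x}_{j+1}>\eta$, then $[y]_j\ge\eta/(64B)$.
\end{claim}

Granting the claim, we have $1/(16\eta^2)\le R[y]_j\le2([v]_j/j+3)$. Hence $[v]_j/j\ge1/(64\eta^2)\ge100/\theta_j^2$, so the right-hand side of \eqref{eq:goal} is at least $5j$, and \eqref{eq:goal} follows.

To prove the claim we first find a segment that carries a definite part of $c$. Let $H=\{k\colon\mu_k\le(8/\eta)^2\}$ and $\Nt=\bigcup_{k\in H}D_k$. By admissibility $\abs{H}\le B$, so $\abs{\Nt}\le BL\le L^2$. We have
\[
x-\sum_{\nu\in\Nt}c(\nu)x_\nu=\sum_{k\notin H}\frac{\lambda_k}{t_k}\sum_{\nu\in D_k\setminus\Nt}x_\nu .
\]
By \ref{C:root}, the $\norm{\cdot}_{j+1}$-norm of this vector is at most
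\[
2\sum_{k\notin H}\sqrt{\mu_k}\abs{\lambda_k}\le\frac\eta4\sum_{k\notin H}\mu_k\abs{\lambda_k}\le\frac\eta4.
\]
Consequently $\eta<\norm{x}_{j+1}\le\eta/2+4\sum_{\nu\in\Nt}\abs{c(\nu)}$. Thus one of the segments $D_k$, $k\in H$, call it $D$, satisfies
\begin{equation}\label{eq:heavy}
\sum_{\nu\in D}\abs{c(\nu)}\ge\frac{\eta}{8B}.
\end{equation}

Next we show that the vectors $y_\nu$, $\nu\in D$, cannot be cancelled. Say that two different nodes $\nu$ and $\nu'$ are \emph{twins} if $n(\nu)=n(\nu')$. As $\sigma$ is one-to-one, this means that they only differ in their last entry. For $\nu\in D$ let $K_\nu$ be the set of all $k$ such that $D_k$ contains a twin of $\nu$. The sets $K_\nu$ are pairwise disjoint. Indeed, suppose that $\nu_1,\nu_2\in D$, that $\nu_1$ is shorter than $\nu_2$, and that $D_k$ contains respective twins $\nu_1'$ and $\nu_2'$. Then $\nu_2'$ extends both $\nu_1$ and $\nu_1'$, which is impossible.

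Fix $\nu\in D$ and let $I_\nu$ be the smallest interval that contains $\supp(y_\nu)$. We have $I_\nu y=\sum_{n>j}z_n$, where
\[
z_n=\sum_k\frac{\lambda_k}{t_k}\sum_{\nu'\in D_k,\ n(\nu')=n}I_\nu y_{\nu'} .
\]
Each inner sum has at most one term, so $\langle z_n\rangle_n\le32$. For $i>j$, since $[y_{\nu'}]_i\le32$ whenever $n(\nu')>i$,
\[
\Big[\sum_{n>i}z_n\Big]_i\le\sum_k\mu_k\abs{\lambda_k}\frac{64\abs{D_k}}{t_k}\le64.
\]
By Lemma~\ref{lem:pure}, $\norm{I_\nu y}_{j+1}\ge\lVert z_{n(\nu)}\rVert_{n(\nu)}-512\theta_{j+1}$. Moreover,
\[
\big\lVert z_{n(\nu)}-c(\nu)y_\nu\big\rVert_{n(\nu)}\le\frac{32}T\sum_{k\in K_\nu}\mu_k\abs{\lambda_k},
\]
and $\norm{y_\nu}_{n(\nu)}>1$. Hence
\[
\norm{I_\nu y}_{j+1}\ge\frac{\abs{c(\nu)}}2-\frac{32}T\sum_{k\in K_\nu}\mu_k\abs{\lambda_k}-512\theta_{j+1}.
\]
Summing over $\nu\in D$ and using \eqref{eq:heavy},
\[
\sum_{\nu\in D}\norm{I_\nu y}_{j+1}\ge\frac\eta{16B}-\frac{32}T-\frac{512}{L^2}\ge\frac{\eta}{32B}.
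\]
The intervals $I_\nu$, $\nu\in D$, are pairwise disjoint and there are at most $L$ of them. By H\"older's inequality and \eqref{eq:param}, the sum on the left is at most $2[y]_j$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Fix $a$. The statement $F(j,a)$ is trivial for $j\ge a$. Suppose that $F(i,a)$ holds for all $i>j$, and let $f\in\VV_a$. Taking $v=0$ in \eqref{eq:rec} gives $\norm{f}_j\le\norm{f}_{j+1}+\theta_j[f]_j$. If $j$ is even, then $\norm{f}_{j+1}\le\norm{f}_j$ and we are done.

Let $j$ be odd and $s>\norm{f}_j$. There is $v\in\VV_a$ such that $\norm{f-v}_{j+1}$, $\theta_j[f-v]_j$ and $\gamma_j(v)$ are less than $s$. Then $\theta_j[v]_j\le2[f]_j+2s$, and Lemma~\ref{lem:key} gives
\[
\norm{f}_{j+1}\le(1+\theta_{j+1})\Big(s+\frac{\theta_j}{20}\big(3s+2[f]_j\big)\Big).
\]
Letting $s$ tend to $\norm{f}_j$, and using that $\norm{f}_j\le[f]_j$, we obtain
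\[
\norm{f}_{j+1}\le\norm{f}_j+\Big(\theta_{j+1}+\frac{\theta_j}2\Big)[f]_j\le\norm{f}_j+\theta_j[f]_j.\qedhere
\]
\end{proof}

Adding up the inequalities \eqref{eq:flat} and using \eqref{eq:mono} we get
\begin{equation}\label{eq:flat2}
\big\lvert\norm{f}_j-\norm{f}_m\big\rvert\le2\theta_j[f]_{m-1},\qquad j\le m,\ f\in c_{00}.
\end{equation}
In particular $\lvert\norm{\ee_n}_j-1\rvert\le2\theta_j$, so that $\norm{\cdot}_\infty\le2\norm{\cdot}_j$ for all $j$. By \eqref{eq:atom} and \eqref{eq:pair}, every $w\in\At_j$ satisfies $\norm{w}_\infty\le132jR_j/T_j\le\theta_j$. Hence
\begin{equation}\label{eq:sup}
\norm{v}_\infty\le\theta_j\gamma_j(v),\qquad v\in c_{00}.
\end{equation}

\section{Absence of nearly unconditional basic sequences}\label{sect:main}\noindent
We start by showing that every block sequence has sums with constant coefficients whose variation is comparable to their size. This is a variant of James's blocking argument \cite{James1964}. Given a sequence $(u_n)_{n=1}^\infty$, we write $u_A=\sum_{n\in A}u_n$.

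\begin{lemma}\label{lem:record}
Let $(u_n)_{n=1}^\infty$ be a semi-normalized block sequence, $j\in\NN$ and $M\ge1$. There are an infinite set $\Mt\subset\NN$, an integer $t\ge M$ and a number $\alpha\ge M$ such that, for $A\subset\Mt$,
\[
[u_A]_j\le3\alpha\Big(\frac{\abs{A}}t\Big)^{1/q_j}\ \text{ if }\abs{A}\le t,\qquad\norm{u_A}_{j+1}\ge\alpha\ \text{ if }\abs{A}=t.
\]
\end{lemma}

\begin{proof}
Put $q=q_j$ and $\beta=\sup_n[u_n]_j$. By Ramsey's theorem and a diagonal argument, there is an infinite set $\Mt$ such that, for each $s\in\NN$, $\norm{u_A}_{j+1}$ tends to a limit $\varphi(s)$ when $A\subset\Mt$, $\abs{A}=s$ and $\min A\to\infty$. By \eqref{eq:lower}, applied with an exponent smaller than $q$, $\varphi(s)s^{-1/q}\to\infty$. So there is $t\ge M$ such that
\[
\kappa:=\varphi(t)t^{-1/q}=\max_{s\le t}\varphi(s)s^{-1/q}\ge\max\{12\beta,2M\}.
\]
Removing finitely many points from $\Mt$, we may assume that $\norm{u_A}_{j+1}$ is within $\beta$ of $\varphi(\abs{A})$ whenever $A\subset\Mt$ and $1\le\abs{A}\le t$. For such sets Lemma~\ref{lem:var} gives $[u_A]_j\le\frac52\kappa\abs{A}^{1/q}$. If $\abs{A}=t$, then $\norm{u_A}_{j+1}\ge\kappa t^{1/q}-\beta$. Thus $\alpha=\frac56\kappa t^{1/q}$ works.
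\end{proof}

Our next lemma will allow us to estimate rapidly increasing sequences.

\begin{lemma}\label{lem:max}
Let $j\le m$, $x\in\VV_m$ and $g\in c_{00}$. Suppose that
\[
\max\{\norm{x}_j,\norm{g}_m\}\le\alpha\le\Lambda\quad\text{and}\quad[g]_{m-1}\le\Lambda .
\]
Then $\norm{x+g}_j\le\alpha+2\norm{x}_\infty+8\theta_j\Lambda$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. For $j=m$ the estimate follows from \eqref{eq:tri}, since $\norm{x}_m=\norm{x}_\infty$. Let $j<m$. Increasing $\alpha$ and $\Lambda$ slightly, we may assume that $\norm{x}_j<\alpha$. Then $x=x'+v$, where $x',v\in\VV_m$ and the numbers $\norm{x'}_{j+1}$, $\theta_j[x']_j$ and $\gamma_j(v)$ are less than $\alpha$. By \eqref{eq:sup}, $\norm{x'}_\infty\le\norm{x}_\infty+\theta_j\Lambda$. So the induction hypothesis gives
\[
\norm{x'+g}_{j+1}\le\alpha+2\norm{x}_\infty+(2\theta_j+8\theta_{j+1})\Lambda\le\alpha+2\norm{x}_\infty+8\theta_j\Lambda .
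\]
Moreover, $\theta_j[x'+g]_j\le(1+\theta_{j+1})(\alpha+\theta_j\Lambda)\le\alpha+3\theta_j\Lambda$. We conclude by using the same $v$ in \eqref{eq:rec} for the vector $x+g$.
\end{proof}

\begin{lemma}\label{lem:exact}
Every block subspace $\YY$ meets $\Ex_n$ for every even $n$.
\end{lemma}

\begin{proof}
Put $L=L_n$. Normalizing the sums given by Lemma~\ref{lem:record}, we can recursively choose integers $n+1=m_1<\dots<m_{L+1}$ and vectors $x_1<\dots<x_L$ in $\YY$ such that
\[
\norm{x_i}_{m_i}=1,\qquad[x_i]_{m_i-1}\le3,\qquad\norm{x_i}_\infty\le\frac1{4L},\qquad x_i\in\VV_{m_{i+1}}.
\]
By \eqref{eq:mono} and \eqref{eq:flat2}, $[x_i]_n\le3$ and $\norm{x_i}_{n+1}\ge1/2$. Put $g_i=x_i+\dots+x_L$ and $g_{L+1}=0$, so that $[g_i]_{m_i-1}\le6L$. We apply Lemma~\ref{lem:max} with $j=m_i$, $m=m_{i+1}$, $x=x_i$, $g=g_{i+1}$ and $\Lambda=6L$. Since $2\norm{x_i}_\infty+48L\theta_{m_i}\le1/L$, downward induction on $i$ gives
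\[
\norm{g_i}_{m_i}\le1+\frac{L+1-i}L .
\]
In particular $\norm{g_1}_{n+1}\le2$. Let $y=5g_1/(\theta_nL)$. We have
\[
\norm{y}_{n+1}\le\frac{10}{\theta_nL}\le\theta_n,\qquad\norm{y}_n\ge\theta_n[y]_n\ge\frac5L\cdot\frac{L^{1/q_n}}2\ge\frac54 .
\]
By Lemma~\ref{lem:var} with $\kappa=0$ and $\beta=3$, $V_{q_{n-1}}(\norm{\cdot}_{n+1})(g_1)\le18L^{1/q_{n-1}}$. Since $\norm{\cdot}_n\le\norm{\cdot}_{n+1}+\theta_n[\,\cdot\,]_n$, we get from \eqref{eq:param} that
\[
[y]_{n-1}\le V_{q_{n-1}}(\norm{\cdot}_{n+1})(y)+\theta_n[y]_n\le\frac{90}{\theta_nL^{1-1/q_{n-1}}}+30\le31.
\]
Hence $y\in\Ex_n$.
\end{proof}

We are ready for the main estimate.

\begin{proposition}\label{prop:main}
Let $(u_n)_{n=1}^\infty$ and $(z_n)_{n=1}^\infty$ be semi-normalized block sequences, and let $0<\delta<1$. There are a set $A\subset\NN$ with $2\abs{A}\le\min A$ and a finite sum $g=\sum_na_nz_n$ with $\abs{a_n}\le\delta$, such that $g$ and $u_A$ have disjoint supports,
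\[
\norm{u_A}_1\ge1/\delta,\quad\text{and}\quad\norm{u_A+g}_1\le\delta\norm{u_A}_1 .
\]
\end{proposition}

\begin{proof}
Fix an odd integer $j\ge104/\delta$, and write $L=L_j$, $R=R_j$ and $T=T_j$. Let $\Mt$, $t$ and $\alpha$ be given by Lemma~\ref{lem:record} with $M=\max\{L,2/\delta\}$. We may assume that $\min\Mt\ge2t$ and that $\supp(u_n)\subset(j,\infty)$ for all $n\in\Mt$. Write $t=t_1+\dots+t_L$, where the $t_i$ are integers with $1\le t_i\le2t/L$, and put $\rho=13\alpha/L$. By \eqref{eq:param},
\[
[u_{A'}]_j\le3\alpha(2/L)^{1/q_j}<\rho,\qquad A'\subset\Mt,\ \abs{A'}\le2t/L.
\]
By \eqref{eq:lower} there are successive finite sets $F_l$ with $\norm{z_{F_l}}_1\ge32\rho R/\delta$. Let $\YY$ be the block subspace spanned by the vectors $z_{F_l}$. If $y\in\YY$ is an exact vector then $\norm{y}_1\le32$. So, by bimonotonicity, the coefficients of $\rho Ry$ with respect to $(z_n)$ have modulus at most $\delta$.

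Pick $\tau>0$ so small that any sum of $2L$ vectors of $\norm{\cdot}_1$-norm at most $\tau$ has $\norm{\cdot}_1$-norm at most $L/(2j)$. For $i=1,\dots,L$ we choose, in this order,
\begin{itemize}[leftmargin=*]
\item a set $A_i\subset\Mt$ with $\abs{A_i}=t_i$ and, if $i>1$, $u_{A_i}>y_{i-1}$;
\item a rational vector $x_i$ with the same support as $u_{A_i}$, such that $[x_i]_j\le1$ and $\norm{x_i-u_{A_i}/\rho}_1\le\tau$;
\item a vector $y_i'>x_i$ in $\YY\cap\Ex_{n_i}$, where $n_i=\sigma(j,x_1,y_1,\dots,y_{i-1},x_i)$;
\item a rational vector $y_i\in\Ex_{n_i}$ with the same support as $y_i'$, such that $R\norm{y_i-y_i'}_1\le\tau$.
\end{itemize}
The third choice is possible by Lemma~\ref{lem:exact}, and the last one because $\Ex_{n_i}$ is open. Then $(x_1,y_1,\dots,x_L,y_L)$ is a node of level $j$. Put $A=\bigcup_iA_i$ and $g=\rho R\sum_iy_i'$. Only the two norm estimates remain to be checked.

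Since $\abs{A}=t$, \eqref{eq:flat2} gives
\[
\norm{u_A}_1\ge\norm{u_A}_{j+1}-2\theta_1[u_A]_j\ge\alpha/2\ge1/\delta .
\]
On the other hand, put $f_i=x_i+Ry_i$ and $q=q_{j-1}$. If $D\subset\{1,\dots,L\}$ is an interval, then $j\sum_{i\in D}f_i/\max\{\abs{D},T\}$ is an atom. Hence
\[
\Big\lVert\sum_{i\in D}f_i\Big\rVert_j\le\frac{\abs{D}}j+T\le\frac{L^{1-1/q}}j\abs{D}^{1/q}+T.
\]
By \eqref{eq:pair}, $[f_i]_{j-1}\le66R\le T$. So Lemma~\ref{lem:var} and \eqref{eq:param} yield
\[
\Big\lVert\sum_{i=1}^Lf_i\Big\rVert_1\le\Big[\sum_{i=1}^Lf_i\Big]_{j-1}\le\frac{2L}j+6TL^{1/q}\le\frac{3L}j.
\]
By the choice of $\tau$, $\norm{u_A+g}_1\le4\rho L/j=52\alpha/j\le\delta\norm{u_A}_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $p=p_1$, and let $\XX$ be the completion of $c_{00}$ under the $p$-norm $\norm{\cdot}=\norm{\cdot}_1$. The unit vectors form a semi-normalized bimonotone Schauder basis of $\XX$, which is boundedly complete by \eqref{eq:lower}. Since $\norm{\cdot}$ is equivalent to every $\norm{\cdot}_j$ and $p_j\to1$, \ref{it:convex} follows from \ref{C:pnorm}.

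Let $(\xx_n)_{n=1}^\infty$ be a basic sequence in $\XX$. Choose a subsequence $(\xx_{k_n})$ that converges coordinatewise, and put $v_n=\xx_{k_{2n-1}}-\xx_{k_{2n}}$. The sequence $(v_n)$ tends to zero coordinatewise, and it is semi-normalized because the biorthogonal functionals are bounded. Passing to a further subsequence, we find a semi-normalized block sequence $(u_n)$ with $\sum_n\norm{v_n-u_n}^p\le1$. Apply Proposition~\ref{prop:main} with $z_n=u_n$ and some $\delta_0\in(0,1)$. Then $a_n=0$ for $n\in A$, and
\[
\norm{v_A}^p\ge(1-\delta_0^p)\norm{u_A}^p,\qquad\Big\lVert v_A+\sum_na_nv_n\Big\rVert^p\le2\delta_0^p\norm{u_A}^p .
\]
Now $v_A=\Ind_{\varepsilon,A'}$ for some signs $\varepsilon$ and a set $A'$ with $\abs{A'}=2\abs{A}\le\min A'$. The coefficients of $\sum_na_nv_n$ with respect to $(\xx_n)$ vanish on $A'$ and have modulus at most $\delta_0$. Taking $\delta_0$ small enough proves \ref{it:noqglc}.

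Finally, let $\YY$ and $\YY'$ be infinite-dimensional closed subspaces of $\XX$. Each contains a normalized sequence that tends to zero coordinatewise, hence a perturbation of a block sequence as above. Applying Proposition~\ref{prop:main} to these two block sequences we find, for each $\delta>0$, vectors $f\in\YY\setminus\{0\}$ and $f'\in\YY'$ with $\norm{f+f'}\le\delta\norm{f}$. So $\YY$ and $\YY'$ do not form a topological direct sum, which is \ref{it:hi}.
\end{proof}

\begin{remark}\label{rem:wn}
Every block subspace of $\XX$ contains a semi-normalized weakly null block sequence. Indeed, choose in it successive vectors $y_n\in\Ex_n$, $n$ even. They are semi-normalized by \eqref{eq:flat2}. Let $m$ be even, and let $z$ be a sum, with unimodular coefficients, of $L_m$ of these vectors with $n>m$. Then $[z]_m\le64L_m$, and $\norm{z}_{m+1}\le33$ by Lemma~\ref{lem:pure}. As in the proof of Lemma~\ref{lem:exact},
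\[
\norm{z}\le[z]_{m-1}\le198L_m^{1/q_{m-1}}+64\theta_mL_m\le65\theta_mL_m .
\]
Since $\theta_m\to0$, no bounded functional stays away from zero along a subsequence of $(y_n)$.
\end{remark}

\section{Unconditionality for constant coefficients}\label{sect:positive}\noindent
A sequence $(x_n)_{n=1}^\infty$ \emph{generates a spreading model} \cite{BS1974} if, for all scalars $a_1,\dots,a_k$, the numbers $\lVert\sum_ia_ix_{n_i}\rVert$ converge when $n_1<\dots<n_k$ and $n_1\to\infty$. The model is the unit vector system of $c_{00}$ under the limit quasi-norm. The usual way to make a spreading model unconditional is to take differences and average, which requires convexity. We use the Borsuk--Ulam theorem instead. This idea goes back to Rosenthal \cite{Rosenthal1983}, who used it to obtain $1$-unconditional spreading models in Banach spaces. The passage to a sparse subsequence at the end of the proof is in the spirit of \cite[Section 5]{DKK2003}.

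\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By the Aoki--Rolewicz theorem we may assume that $\norm{\cdot}$ is a $p$-norm. Let $S$ be the set of finitely supported vectors of norm one. Given $n\in\NN$ and finitely many continuous functions $G_1,\dots,G_k\colon S\to\RR$, the set
\[
\{x\in S\colon\min\supp(x)>n,\ G_i(x)=G_i(-x)\text{ for }i=1,\dots,k\}
\]
is nonempty. This follows by applying the Borsuk--Ulam theorem to the unit sphere of the real span of $k+1$ basis vectors beyond $n$. These sets form a filter base, so some ultrafilter $\mathcal U$ on $S$ contains them all.

For $f$ in the space define recursively $\Phi(f;\emptyset)=\norm{f}^p$ and
\[
\Phi(f;a_1,\dots,a_k)=\lim_{x,\mathcal U}\Phi(f+a_1x;a_2,\dots,a_k).
\]
By induction on $k$,
\begin{equation}\label{eq:equi}
\abs{\Phi(f;a)-\Phi(g;b)}\le\norm{f-g}^p+\sum_{i=1}^k\abs{a_i-b_i}^p,\qquad a,b\in\FF^k .
\end{equation}
Thus $x\mapsto\Phi(f+a_1x;a_2,\dots,a_k)$ is bounded and continuous on $S$. By the choice of $\mathcal U$, its limit is unchanged if we replace $a_1$ with $-a_1$. By induction, $\Phi(f;a)$ is invariant under all changes of sign of the entries of $a$.

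By \eqref{eq:equi} and compactness, we can recursively choose successive vectors $x_n\in S$ such that
\[
\abs{\Phi(f+a_1x_n;a_2,\dots,a_k)-\Phi(f;a_1,\dots,a_k)}\le2^{-n}
\]
whenever $k\le n$, $\abs{a_i}\le1$, and $f=\sum_{i<n}b_ix_i$ with $\abs{b_i}\le1$. A telescoping sum gives
\begin{equation}\label{eq:spread}
\Big\lvert\,\Big\lVert\sum_{i=1}^ka_ix_{n_i}\Big\rVert^p-\Phi(0;a)\Big\rvert\le2^{1-n_1},\qquad k\le n_1<\dots<n_k,\ \abs{a_i}\le1 .
\end{equation}
So $(x_n)$ generates the spreading model with $p$-norm $\Phi(0;\cdot)^{1/p}$. This $p$-norm is invariant under changes of sign, so all coordinate projections have norm at most $2^{1/p-1}$ and the model is unconditional. In particular (see \cite[Corollary 2.4]{AABW2021}), there is $C\ge1$ such that
\begin{equation}\label{eq:unc}
\Phi(0;b)\le C\,\Phi(0;a)\quad\text{whenever }\abs{b_i}\le\abs{a_i}\text{ for all }i.
\end{equation}

Let $\varphi(m)$ be the value of $\Phi(0;\cdot)$ at a string of $m$ ones, and suppose that the model is not equivalent to the unit vector basis of $c_0$. By \eqref{eq:unc}, $\varphi(m)\to\infty$. So there is an infinite set $\Mt\subset\NN$ such that
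\[
r(m):=\abs{\{n\in\Mt\colon n<m\}}\le\frac{\varphi(m)}{8C},\qquad m\in\NN.
\]
Let $A\subset\Mt$ with $\abs{A}=m$, and let $\varepsilon\in\EE^A$. Setting aside the indices in $A$ that are smaller than $m$, and applying \eqref{eq:spread} to the others and then \eqref{eq:equi}, we get
\[
\Big\lvert\,\Big\lVert\sum_{n\in A}\varepsilon_nx_n\Big\rVert^p-\Phi(0;\varepsilon)\Big\rvert\le2r(m)+1 .
\]
By \eqref{eq:unc}, $\lVert\sum_{n\in A}\varepsilon_nx_n\rVert^p$ lies between $\varphi(m)/(2C)$ and $2C\varphi(m)$ as soon as $\varphi(m)\ge4C$. For the finitely many remaining values of $m$ it is bounded above and away from zero, because $(x_n)$ is a normalized block basic sequence. Since $\varphi(m)\le C\varphi(m')$ for $m\le m'$, the sequence $(x_n)_{n\in\Mt}$ is superdemocratic.
\end{proof}

\begin{corollary}
Every infinite-dimensional closed subspace of the space $\XX$ of Theorem~\ref{thm:main} contains a superdemocratic Schauder basic sequence, and contains no QGLC basic sequence.
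\end{corollary}

\begin{proof}
Such a subspace contains a sequence equivalent to a block sequence of the unit vector basis. By \eqref{eq:lower}, no normalized block sequence has a $c_0$ spreading model. Now apply Theorems~\ref{thm:positive} and \ref{thm:main}.
\end{proof}

\section{Open questions}\label{sect:questions}\noindent
Theorem~\ref{thm:positive} leaves one case undecided, and the construction of this paper does not reach it, because the perturbations in Theorem~\ref{thm:main}\ref{it:noqglc} have small coefficients.

\begin{question}
Does every quasi-Banach space with a Schauder basis contain a basic sequence that is unconditional for constant coefficients?
\end{question}

By Theorem~\ref{thm:main}, no condition of the form \eqref{eq:omega} short of local convexity ensures the existence of nearly unconditional sequences. Conditions of another kind might. For instance, complex spaces with an equivalent plurisubharmonic quasi-norm are known to contain Schauder basic sequences (see the introduction of \cite{Kalton1995}).

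\begin{question}
Does every infinite-dimensional complex quasi-Banach space with a plurisubharmonic quasi-norm contain a nearly unconditional basic sequence?
\end{question}

\end{document}
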